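\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sst}{\subset}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\numberwithin{equation}{section}

\title[Hyperfinite $A_\infty$-subfactors from principal graphs]{Hyperfinite $A_\infty$-subfactors from symmetries of principal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bisch and C\'aceres showed that hyperfinite subfactors with
Temperley-Lieb-Jones (TLJ) standard invariant exist at every index in $(4,5]$
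of a finite depth subfactor, and at index $3+\sqrt5$. We give a short proof
that treats all these indices by one construction and computes no connection.
We embed the left column of the canonical commuting square of a finite depth
subfactor diagonally into the $2\times2$ matrices over the right column, and
twist the second copy by a symmetry of the principal graph or by a sign on one
of its cycles. This keeps the index and shrinks the higher relative
commutants. The classification of small index standard invariants, which the
original proof also uses, then leaves only TLJ. The argument covers every
finite depth index in $(4,5.25]$.
\end{abstract}

\maketitle

\section{Introduction}

The index of an inclusion of II$_1$ factors $N\sst M$ was defined by Jones in
\cite{Jones}, where he also raised the problem of finding its possible values
when $M$ is hyperfinite and $N'\cap M=\C$. Above $4$, the smallest possible
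standard invariant is the TLJ invariant, whose principal graph is $A_\infty$.
Subfactors with this invariant are called \emph{$A_\infty$-subfactors}. Popa
constructed them at every index $>4$ \cite{Popa93}, but his factors are not
hyperfinite.

Hyperfinite examples of small index come from commuting squares of
finite-dimensional algebras \cite{GHJ,Schou}. By the classification of small
index standard invariants \cite{JMS,IMPPS,AMP}, an irreducible subfactor with
index in $(4,5.25]$ is automatically an $A_\infty$-subfactor, unless its index
is one of the eight values at which finite depth subfactors occur. These
values are the subject of the following theorem. We write
$\lambda_{EH}\approx4.37720$ for the largest root of $x^3-8x^2+17x-5$, and
$\lambda_7=\sin^2(3\pi/7)/\sin^2(\pi/7)\approx 5.04892$.

\begin{theo}\label{main}
Each of the numbers
\[
\tfrac{5+\sqrt{13}}2,\quad \lambda_{EH},\quad \tfrac{5+\sqrt{17}}2,\quad
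3+\sqrt3,\quad \tfrac{5+\sqrt{21}}2,\quad 5,\quad \lambda_7,\quad 3+\sqrt5
\]
is the index of an irreducible, hyperfinite $A_\infty$-subfactor that arises
from a nondegenerate commuting square of finite-dimensional C*-algebras.
\end{theo}

Apart from the value $\lambda_7$, this is the main result of Bisch and
C\'aceres \cite{BC}. They use a commuting square of Haagerup and Schou
\cite{Schou} at the first index and compute new bi-unitary connections at the
others. To exclude finite depth, they combine their graph planar algebra
embedding theorem with lists of module categories, or they apply a counting
argument based on work of Kawahigashi \cite{Kawahigashi} to one-parameter
families of connections. At $3+\sqrt5$ they also exclude intermediate
subfactors by a computer enumeration of graph factorizations.

More recently, Kitamura obtained hyperfinite $A_\infty$-subfactors at all
integer indices $\geq4$ \cite{Kitamura}. Bisch and Nicoara obtained a
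continuum of them at every integer index $\geq5$ and, building on
\cite{WanWu}, at every real index $\geq20$ \cite{BN}. These results overlap
with Theorem \ref{main} only at index $5$.

Our starting point is that a finite depth subfactor already comes with a
commuting square of the right index. It is enough to modify this square so
that the standard invariant becomes smaller. For a subfactor with Jones tower
$N=M_0\sst M=M_1\sst M_2\sst\cdots$, put
\[
d_n(N\sst M)=\dim (M_0'\cap M_n).
\]
By the \emph{principal graph} we mean that of the tower $(M_0'\cap M_n)_n$,
and we denote its root by $*$.

\begin{theo}\label{shrink}
Let $N\sst M$ be a subfactor with finite index and finite depth. Suppose that
its principal graph contains a cycle, or has an automorphism that fixes $*$
and moves some other vertex. Then there is a hyperfinite commuting square
subfactor $R_0\sst R_1$ with $[R_1:R_0]=[M:N]$ such that
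\[
d_n(R_0\sst R_1)\leq d_n(N\sst M)\quad\text{for all } n,
\]
with strict inequality for some $n$.
\end{theo}

Table \ref{graphs} lists one subfactor satisfying this hypothesis at each of
the eight indices. It is chosen so that the only smaller standard invariant in
the classification is TLJ, and Theorem \ref{main} follows. In the table,
$S(k_1,\dots,k_m)$ is the star whose arms have $k_1,\dots,k_m$ edges, rooted
at the end of a longest arm. The graph $\Gamma_{AH}$ is obtained from
$S(2,5,5)$ by attaching two leaves to the end of the short arm. Where the two
principal graphs of a subfactor differ, we take either the subfactor or its
dual, so that the listed graph is the principal one.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|l|}
\hline
Index & Subfactor & Principal graph & Symmetry or cycle\\
\hline
$\frac12(5+\sqrt{13})$ & Haagerup \cite{AH} & $S(3,3,3)$ & swap two arms of length 3\\
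$\lambda_{EH}$ & Extended Haagerup \cite{BMPS} & $S(3,3,7)$ & swap two arms of length 3\\
$\frac12(5+\sqrt{17})$ & Asaeda-Haagerup \cite{AH} & $\Gamma_{AH}$ & swap the attached leaves\\
$3+\sqrt3$ & 3311 \cite{GHJ} & $S(1,1,3,3)$ & swap two arms of length 1\\
$\frac12(5+\sqrt{21})$ & 2221 \cite{Izumi} & $S(1,2,2,2)$ & swap two arms of length 2\\
$5$ & $R^{S_5}\sst R^{S_4}$ & see Section \ref{final} & a hexagon\\
$\lambda_7$ & $\mathfrak{su}(3)_4$ \cite{Wenzl} & see Section \ref{final} & a hexagon\\
$3+\sqrt5$ & 4442 \cite{MP} & $S(2,4,4,4)$ & swap two arms of length 4\\
\hline
\end{tabular}
\medskip
\caption{The finite depth subfactors used in the proof}
\label{graphs}
\end{table}

The proof of Theorem \ref{shrink} uses only Ocneanu compactness and basic
properties of the Jones tower. For Theorem \ref{main} we need the
classification, as does \cite{BC}. Unlike the explicit constructions of
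\cite{BC}, ours takes the finite depth subfactors on the classification list
as input.

Several ingredients have precedents. The closest is Nicoara's realization of
intersections of standard invariants by block-diagonal sums of commuting
squares \cite[Theorem 2.2 and Corollary 2.3]{Nicoara}. He applies it to
relabeled Hadamard matrices to obtain TLJ subfactors of integer index.
Proposition \ref{twist} is a variant of his construction in which all
inclusions stay connected. The same principle appears for Hopf images and
quantum permutation groups \cite{BB,BCF}, and the embedding we use is the one
that defines diagonal subfactors. The two kinds of automorphisms in Section
\ref{symmetries} were studied for graph planar algebras by Burstein
\cite{Burstein}. Our use of the classification at index $5$ amounts to
Banica's observation that $S_5$ is maximal in $S_5^+$ \cite{Banica}, which is
also used in \cite{BN}. What we add is the application to the canonical
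commuting square, where an automorphism that is not inner and fixes the root
must move some higher relative commutant.

Section \ref{prelim} collects the facts we need about commuting squares.
Section \ref{twisted} contains the construction. We prove Theorem \ref{shrink}
in Section \ref{symmetries} and Theorem \ref{main} in Section \ref{final}.

\section{Commuting squares and finite depth subfactors}\label{prelim}

The material in this section is standard, see \cite{GHJ,JS,Popa90}.

\begin{defi}
Consider unital inclusions of finite-dimensional C*-algebras
\begin{equation}\label{square}
\begin{array}{ccc}
A_1&\sst&B_1\\
\cup&&\cup\\
A_0&\sst&B_0
\end{array}
\end{equation}
with a faithful tracial state on $B_1$, and write $E$ for the trace-preserving
conditional expectations. This is a \emph{commuting square} if
$E_{B_0}|_{A_1}=E_{A_0}|_{A_1}$. It is \emph{nondegenerate} if
$B_1=\spn A_1B_0$. It is \emph{connected} if its four inclusion graphs are
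connected, that is, if $X\cap Z(Y)=\C$ for each of the four inclusions
$X\sst Y$.
\end{defi}

In a connected, nondegenerate commuting square, the trace restricts to the
unique Markov trace of each of the four inclusions. Let $(B_n)_{n\geq0}$ be
the Jones tower of $B_0\sst B_1$, and let $f_n\in B_{n+1}$, $n\geq1$, be the
Jones projection for $B_{n-1}\sst B_n$. Then the algebras
$A_{n+1}=\langle A_n,f_n\rangle$ form the Jones tower of $A_0\sst A_1$
\cite[Section 5.3]{JS}. We call $(A_n)$ and $(B_n)$ the \emph{vertical
towers}.

\begin{theo}[Ocneanu compactness, {\cite[Section 5.7]{JS}}]\label{ocneanu}
Let \eqref{square} be a connected, nondegenerate commuting square with
$A_0\neq B_0$, and let $\Gamma$ be the inclusion graph of $A_0\sst A_1$.
Iterating the basic construction horizontally gives an inclusion of
hyperfinite II$_1$ factors $R_0\sst R_1$ with index $\|\Gamma\|^2$, whose
Jones tower $(R_n)$ satisfies
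\[
R_0'\cap R_n\cong B_0'\cap A_n\qquad\text{for all }n\geq0.
\]
\end{theo}

Such an inclusion $R_0\sst R_1$ is called a \emph{commuting square subfactor}.

Now let $N=M_0\sst M=M_1$ have index $\lambda>1$ and finite principal graph
$\Gamma$, so that $\|\Gamma\|^2=\lambda$. Choose a downward basic construction
$M_{-1}\sst M_0$. For $j\geq0$ let $e_j\in M_{j+1}$ be the Jones projection
for $M_{j-1}\sst M_j$. Fix an even integer $k$ larger than the depths of both
principal graphs, and put
\begin{equation}\label{canonical}
A_n=M_0'\cap M_{k+n},\qquad B_n=M_{-1}'\cap M_{k+n}.
\end{equation}
For $n=0,1$ these algebras form the \emph{canonical commuting square}
\cite{Popa90}. We include a verification of the properties we use.

\begin{lem}\label{canlem}
The algebras \eqref{canonical} have the following properties.
\begin{enumerate}
\item They are the vertical towers of a connected, nondegenerate commuting
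square, and $A_0\sst A_1$ has inclusion graph $\Gamma$.
\item $B_0'\cap A_n=M_k'\cap M_{k+n}$, and this algebra has dimension
$d_n(N\sst M)$.
\item There is a minimal projection $p$ in the summand of $A_0$ labeled by $*$
such that $pA_np=(B_0'\cap A_n)p$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
The algebra $B_i\sst M_{k+i}$ contains $e_0,\dots,e_{k+i-1}$. Hence
\begin{equation}\label{generate}
M_0\text{ and }B_i\text{ generate }M_{k+i}.
\end{equation}

(1) By the choice of $k$, both $(A_n)$ and $(B_n)$ are Jones towers with Jones
projections $f_n=e_{k+n}$, and their graphs are $\Gamma$ and the dual
principal graph \cite[Section 4.6]{GHJ}. The square commutes because $E_{M_k}$
maps $B_1$ onto $B_0$ and $A_1$ onto $A_0$. It is connected because
$A_i\cap Z(B_i)\sst Z(M_{k+i})=\C$ by \eqref{generate}. The identity
$e_kx=\lambda e_kE_{M_k}(e_kx)$ for $x\in M_{k+1}$ gives $e_kB_1=e_kB_0$.
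Since $k$ exceeds the depth, $1\in\spn A_0e_kA_0$. Therefore
$B_1=\spn A_0e_kB_0\sst\spn A_1B_0$.

(2) The equality follows from \eqref{generate} with $i=0$. Since $k$ is even,
the shift gives $M_k'\cap M_{k+n}\cong M_0'\cap M_n$.

(3) Let $p=e_1e_3\cdots e_{k-1}$. By the definition of the principal graph,
this is a minimal projection in the summand of $A_0$ labeled by $*$. Repeated
use of $e_jM_{j+1}e_j=M_{j-1}e_j$ gives $pM_kp=M_0p$. As $p$ lies in both
$M_0'$ and $M_k$,
\[
pA_np=(M_0p)'\cap pM_{k+n}p=(pM_kp)'\cap pM_{k+n}p=(M_k'\cap M_{k+n})p.
\qedhere
\]
\end{proof}

\section{Twisted commuting squares}\label{twisted}

Let \eqref{square} be a connected, nondegenerate commuting square in which
$A_0\sst A_1$ has graph $\Gamma$. Let $\theta$ be an automorphism of
$A_0\sst A_1$, that is, a $*$-automorphism of $A_1$ with $\theta(A_0)=A_0$. It
preserves the Markov trace, since that trace is unique. It therefore defines a
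unitary on $L^2(A_1)$ that commutes with the Jones projection, and conjugation
by this unitary extends $\theta$ to $A_2$. By iteration, $\theta$ extends to
$\bigcup_nA_n$ with $\theta(A_n)=A_n$ and $\theta(f_n)=f_n$.

Define a trace-preserving embedding
\[
\pi\colon A_n\to\Mat_2(B_n),\qquad
\pi(x)=\begin{pmatrix}x&0\\0&\theta(x)\end{pmatrix},
\]
and consider the square
\begin{equation}\label{twsquare}
\begin{array}{ccc}
\pi(A_1)&\sst&\Mat_2(B_1)\\
\cup&&\cup\\
\pi(A_0)&\sst&\Mat_2(B_0).
\end{array}
\end{equation}

\begin{prop}[compare {\cite[Corollary 2.3]{Nicoara}}]\label{twist}
The square \eqref{twsquare} is a connected, nondegenerate commuting square.
Its subfactor $R_0\sst R_1$ has index $\|\Gamma\|^2$, and
\[
R_0'\cap R_n\cong\{x\in B_0'\cap A_n:\theta(x)=x\}\qquad\text{for all }n\geq0.
\]
\end{prop}

\begin{proof}
The expectation onto $\Mat_2(B_0)$ applies $E_{B_0}$ to each entry. Since
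$\theta$ commutes with $E_{A_0}$, it sends $\pi(x)$ to $\pi(E_{A_0}(x))$ for
$x\in A_1$. So the square commutes. It is nondegenerate because
$\spn A_1B_0=\spn\theta(A_1)B_0=B_1$, so that $\spn\pi(A_1)\Mat_2(B_0)$
contains every matrix over $B_1$ with a single nonzero entry. The vertical
graphs are those of \eqref{square}. If $x\in A_i$ and $\pi(x)$ is central in
$\Mat_2(B_i)$, then $x\in A_i\cap Z(B_i)=\C$. So the square is connected.

The Jones tower of the right column is $(\Mat_2(B_n))$, with Jones projections
$1\otimes f_n=\pi(f_n)$. Hence the left vertical tower is $(\pi(A_n))$.
Finally, $\pi(x)$ commutes with $\Mat_2(B_0)$ exactly when its two diagonal
entries are equal and commute with $B_0$. Now apply Theorem \ref{ocneanu}.
\end{proof}

Note that $\theta$ need not leave $B_0'\cap A_n$ invariant. We will not
compute the elements of this algebra that $\theta$ fixes. We only need to know
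that it moves one of them, and the next lemma gives a criterion for this.

\begin{lem}\label{inner}
Let $p\in A_0$ be a nonzero projection such that $\theta(p)=p$ and
$pA_np=(B_0'\cap A_n)p$ for all $n$. If $\theta$ fixes $B_0'\cap A_n$
pointwise for all $n$, then $\theta=\Ad w$ for a unitary $w\in A_0$.
\end{lem}

\begin{proof}
By assumption, $\theta$ is the identity on every $pA_np$. Since $\Gamma$ is
connected, $p$ has central support $1$ in some $A_m$. Choose
$v_1,\dots,v_r\in A_mp$ with $\sum_iv_iv_i^*=1$, and set
$w=\sum_i\theta(v_i)v_i^*\in A_m$. For $x\in A_n$ with $n\geq m$, the elements
$v_i^*xv_j$ lie in $pA_np$, so
\[
w^*\theta(x)w=\sum_{i,j}v_i\,\theta(v_i^*xv_j)\,v_j^*
=\sum_{i,j}v_iv_i^*\,x\,v_jv_j^*=x.
\]
Taking $x=1$ shows that $w$ is unitary, and so $\theta=\Ad w$. In particular,
$w$ commutes with every $f_n$. Since $A_n\cap\{f_n\}'=A_{n-1}$ for $n\geq1$,
downward induction from $m$ gives $w\in A_0$.
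\end{proof}

\section{Symmetries of principal graphs}\label{symmetries}

We apply the construction to the canonical commuting square
\eqref{canonical}. We use the path model of $A_0\sst A_1$
\cite[Section 5.4]{JS}. For $i=0,1$, the summand of $A_i$ at a vertex $a$ of
$\Gamma$ is the matrix algebra indexed by the paths of length $k+i$ from $*$
to $a$. The subalgebra $A_0\sst A_1$ acts on the first $k$ edges of a path of
length $k+1$. By the choice of $k$, every edge of $\Gamma$ is the last edge of
such a path. Let $p$ be the projection from Lemma \ref{canlem}(3).

\begin{lem}\label{outer}
Suppose that $\Gamma$ satisfies the hypothesis of Theorem \ref{shrink}. Then
$A_0\sst A_1$ has an automorphism $\theta$ that fixes $p$ and is not of the
form $\Ad w$ for a unitary $w\in A_0$.
\end{lem}

\begin{proof}
Suppose first that an automorphism of $\Gamma$ fixes $*$ and moves another
vertex. It permutes the paths starting at $*$, and so defines an automorphism
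$\theta$ of $A_0\sst A_1$. Both $p$ and $\theta(p)$ are minimal projections in
the summand of $A_0$ labeled by $*$. After composing $\theta$ with conjugation
by a unitary of $A_0$, we may thus assume that $\theta(p)=p$. Now $\theta$
moves a minimal central projection of $A_0$ or of $A_1$, which $\Ad w$ cannot
do for $w\in A_0$.

Suppose next that an edge $\varepsilon$ lies on a cycle of $\Gamma$. Let
$u\in A_0'\cap A_1$ be the diagonal unitary that is $-1$ on the paths with
last edge $\varepsilon$ and $1$ on all other paths. Then $\theta=\Ad u$ fixes
$A_0$ pointwise. Assume that $\theta=\Ad w$ with $w\in A_0$. Then
$w\in Z(A_0)$ and $u=wz$ with $z\in Z(A_1)$. On a path whose last edge goes
from $a$ to $b$, the unitary $wz$ acts by the scalar $w_az_b$, where $w_a$ and
$z_b$ are the components of $w$ and $z$. Hence $w_az_b=1$ along every edge
other than $\varepsilon$. These edges connect all vertices of $\Gamma$, so $w$
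and $z$ are mutually inverse scalars. This contradicts $u\neq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shrink}]
Apply Proposition \ref{twist} to the canonical commuting square and the
automorphism $\theta$ of Lemma \ref{outer}. We obtain a hyperfinite subfactor
$R_0\sst R_1$ of index $\|\Gamma\|^2=[M:N]$. By Lemma \ref{canlem}(2),
\[
d_n(R_0\sst R_1)=\dim\{x\in B_0'\cap A_n:\theta(x)=x\}
\leq\dim(B_0'\cap A_n)=d_n(N\sst M).
\]
If equality held for all $n$, then Lemmas \ref{canlem}(3) and \ref{inner}
would give $\theta=\Ad w$ with $w\in A_0$, contrary to the choice of $\theta$.
\end{proof}

\section{Hyperfinite \texorpdfstring{$A_\infty$}{A-infinity}-subfactors}\label{final}

We state the classification in the form in which we use it. The numbers $d_n$
depend only on the standard invariant, and they do not change when it is
replaced by its dual or its complex conjugate. We write $R$ for the
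hyperfinite II$_1$ factor, and all group actions on $R$ are outer.

\begin{theo}[\cite{JMS,IMPPS,AMP}]\label{classification}
Let $P$ be the standard invariant of an irreducible subfactor with index
$\lambda\in(4,5.25]$, and suppose that $P$ is not TLJ. Then, up to duality and
complex conjugation, one of the following holds.
\begin{enumerate}
\item[(a)] $\lambda<5$, and $P$ is the invariant of one of the first five
subfactors in Table \ref{graphs}.
\item[(b)] $\lambda=5$, and $P$ is the invariant of $R^G\sst R^H$, where $G$
is a transitive subgroup of $S_5$ and $H\sst G$ is the stabilizer of a point.
\item[(c)] $\lambda=\lambda_7$, and $P$ is $\mathfrak{su}(2)_5$, with $d_2=3$,
or $\mathfrak{su}(3)_4$, with $d_2=2$.
\item[(d)] $\lambda=3+\sqrt5$, and $P$ is the Fuss-Catalan invariant
$A_3*A_4$, one of its three finite depth quotients, 2D2, one of the 3333
invariants, or 4442.
\end{enumerate}
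\end{theo}

In (d), the principal graph of 4442 agrees with $A_\infty$ up to depth $4$, so
it has $d_4=14$. The other graphs branch earlier and have $d_4>14$.

Every subfactor in Table \ref{graphs} satisfies the hypothesis of Theorem
\ref{shrink}. For the six trees, the indicated swap is performed on branches
that do not contain the root. The principal graph of $R^{S_5}\sst R^{S_4}$ is
the induction-restriction graph of $S_4\sst S_5$. In terms of partitions, it
contains the hexagon
\[
(3,1),\ (3,2),\ (2,2),\ (2,2,1),\ (2,1,1),\ (3,1,1).
\]
The principal graph of $\mathfrak{su}(3)_4$ has as vertices the pairs $(a,b)$
of nonnegative integers with $a+b\leq4$ and $a-b\equiv0$ or $1$ modulo $3$. A
vertex $(a,b)$ with $a\equiv b$ is joined to those of $(a+1,b)$, $(a-1,b+1)$,
$(a,b-1)$ that are vertices. This graph contains the hexagon
\[
(1,1),\ (2,1),\ (2,2),\ (1,3),\ (0,3),\ (0,2).
\]

\begin{proof}[Proof of Theorem \ref{main}]
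Let $N\sst M$ be the subfactor of index $\lambda$ in Table \ref{graphs}, and
let $R_0\sst R_1$ be the hyperfinite subfactor of index $\lambda$ given by
Theorem \ref{shrink}. Write $d_n=d_n(N\sst M)$ and $d_n'=d_n(R_0\sst R_1)$.
Since $d_1'\leq d_1=1$, the subfactor $R_0\sst R_1$ is irreducible. Suppose
that its standard invariant $P$ is not TLJ, so that Theorem
\ref{classification} applies. We show that $d_n'\geq d_n$ for all $n$, which
contradicts Theorem \ref{shrink}.

If $\lambda<5$, then $d_n'=d_n$ for all $n$, because the five indices in (a)
are distinct.

If $\lambda=5$, then $d_n'$ is the number of orbits on $\{1,\dots,5\}^n$ of a
subgroup $G\sst S_5$. This is at least the number $d_n$ of orbits of $S_5$.

If $\lambda=\lambda_7$, then $d_2'\leq d_2=2$, so $P$ is $\mathfrak{su}(3)_4$.
If $\lambda=3+\sqrt5$, then $d_4'\leq d_4=14$, so $P$ is 4442. In both cases
$d_n'=d_n$ for all $n$.
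\end{proof}

\begin{coro}
If $\lambda\in(4,5.25]$ is the index of an irreducible subfactor that is
hyperfinite or has finite depth, then it is the index of a hyperfinite
$A_\infty$-subfactor.
\end{coro}

\begin{proof}
If the given subfactor has TLJ standard invariant, then it has infinite depth,
so it is hyperfinite and there is nothing to prove. Otherwise $\lambda$ is one
of the numbers in Theorem \ref{main}, by Theorem \ref{classification}.
\end{proof}

\begin{rem}
Bisch and C\'aceres conjecture that every index $>4$ of an irreducible, finite
depth subfactor is the index of a hyperfinite $A_\infty$-subfactor \cite{BC}.
Theorem \ref{shrink} has no restriction on the index, but it does not settle
this conjecture. It needs a cycle or a symmetry, and above $5.25$ there is in
general no classification to identify the smaller standard invariant.
\end{rem}

\end{document}
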